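\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\GG{\mathcal{G}}
\def\OO{\mathcal{O}_{\mathbf{HD}}}
\def\En{\mathcal{E}}
\def\Res{\mathcal{R}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\PP{\mathbf{P}}
\def\EE{\mathbf{E}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}

\title{Percolation and Harmonic Dirichlet Functions\\ without Unimodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaboriau proved that, in the unimodular setting, the unique infinite cluster of
an invariant percolation carries nonconstant harmonic Dirichlet functions
exactly when the ambient graph does. We determine what becomes of the two
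implications without unimodularity. For Bernoulli percolation, such functions
pass from the graph to the cluster on every quasi-transitive graph. The converse
is false: we construct a transitive graph with $p_u\le 1/2$ which has no such
function, although its infinite cluster has one for every $p<1$ in the
uniqueness phase. The converse is restored near $p=1$ when the cycle space is
generated by cycles of bounded length.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $\GG$ be an infinite, connected, locally finite graph. It is
\textbf{transitive} (resp.\ \textbf{quasi-transitive}) if its automorphism group
has one orbit (resp.\ finitely many orbits) of vertices. An \textbf{invariant
percolation} is a random set of edges, called \textbf{open}, whose law is
preserved by a given group of automorphisms. The components of the open subgraph
are the \textbf{clusters}. In \textbf{Bernoulli percolation} the edges are open
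independently with probability $p$. The parameters for which there is a.s.\
exactly one infinite cluster form the \textbf{uniqueness phase}, and $p_u$ is
their infimum.

Many theorems in this area were first obtained for \textbf{unimodular} groups of
automorphisms, where the mass-transport principle is available. For dependent
percolations the hypothesis is often necessary \cite{Hag13}. For Bernoulli
percolation it has repeatedly been removed: Schonmann did so for the
monotonicity of uniqueness \cite{Sch99}, and Tang for connectivity decay and for
the transience of clusters \cite{Tan19}. This paper examines the role of
unimodularity in Gaboriau's theorem on harmonic Dirichlet functions.

\subsection{On Harmonic Dirichlet Functions}

The \textbf{energy} of a real function $f$ on the vertices is
$\En(f)=\|\dd f\|^2=\sum (f(x)-f(y))^2$, the sum being over the edges $xy$. A
harmonic function of finite energy is a \textbf{harmonic Dirichlet function}.
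The class $\OO$ consists of the graphs on which all such functions are constant.
Benjamini, Lyons and Schramm asked whether membership in $\OO$ is inherited by
the unique infinite cluster, and conjectured that non-membership is
\cite[Quest.~1.10, Conj.~1.11]{BLS99}. They posed both problems for Cayley
graphs. Gaboriau solved them with $L^2$ Betti numbers of equivalence relations:

\begin{quote}
\textbf{Theorem \cite[Th.~0.1, Th.~0.4 and Sect.~5]{Gab05}.} \emph{Consider a
percolation on $\GG$ that is invariant under a closed unimodular
quasi-transitive group and has finitely many infinite clusters. Then a.s.\ each
infinite cluster is in $\OO$ if and only if $\GG$ is.}
\end{quote}

The same paper shows that $p_c<p_u$ for unimodular graphs outside $\OO$. In that
statement unimodularity is now known to be superfluous, by Hutchcroft's theorem
\cite{Hut20} (see also the preprint \cite{OAI26} on general nonamenable graphs).
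We know of no earlier extension of the theorem above to nonunimodular graphs.
Our main result is that the equivalence fails there, even for Bernoulli
percolation with $p$ arbitrarily close to $1$.

\begin{theorem}\label{th:counter}
There is an $11$-regular transitive graph $\GG$ with the following properties.
\begin{enumerate}
\item[(a)] $\GG$ belongs to $\OO$.
\item[(b)] Every $p>1/2$ is in the uniqueness phase of Bernoulli percolation.
\item[(c)] For every $p<1$ in the uniqueness phase, a.s.\ the infinite cluster
does not belong to $\OO$.
\end{enumerate}
\end{theorem}

The construction separates two tasks that cycles can perform. Large collections
of polygons supply enough conductance to put $\GG$ in $\OO$, but percolation
breaks almost all of them. Much longer cycles survive percolation and ensure
uniqueness, but their conductance is negligible. Both kinds are needed at
infinitely many scales, in a graph with finitely many orbits of edges. The idea
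of hiding infinitely many independent finite cuts, of growing size, behind
finitely many generators comes from Dunwoody's inaccessible groups and graphs
\cite{Dun93,Dun11}.

\subsection{On the Implication That Survives}

The other half of Gaboriau's theorem does extend.

\begin{theorem}\label{th:positive}
Let $\GG\notin\OO$, let $H$ be a closed quasi-transitive group of automorphisms
of $\GG$, and let $\PP$ be an $H$-invariant percolation with a.s.\ finitely many
infinite clusters.
\begin{enumerate}
\item[(a)] Almost surely, no transient cluster belongs to $\OO$.
\item[(b)] If $\PP$ is Bernoulli, or if $H$ is nonamenable, then a.s.\ every
infinite cluster is transient, and hence lies outside $\OO$.
\end{enumerate}
\end{theorem}

Recurrent graphs are in $\OO$, so recurrence is the only obstruction. It does
occur for some amenable $H$ (Example~\ref{ex:recurrent}). When $\GG\notin\OO$, a
unimodular $H$ is automatically nonamenable. Theorem~\ref{th:positive} therefore
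contains the corresponding implication of \cite{Gab05}, with a proof that uses
no $L^2$ Betti numbers.

\subsection{About Graphs with Short Cycles}

Cycles at unboundedly many scales cannot be avoided in
Theorem~\ref{th:counter}:

\begin{theorem}\label{th:short}
Let $\GG\in\OO$ be a quasi-transitive graph whose cycle space over $\Z/2\Z$ is
generated by cycles of bounded length. There is $p_0<1$ such that, for every
$p>p_0$, Bernoulli percolation has a.s.\ a unique infinite cluster, and this
cluster belongs to $\OO$.
\end{theorem}

We do not know whether one can take $p_0=p_u$ here.

\medskip\noindent\textbf{Guide for the reader.}
The graph of Theorem~\ref{th:counter} is built in Section~\ref{s:graph}. Part
(a) is proved in Section~\ref{s:ohd}, and parts (b) and (c) in
Section~\ref{s:perco}. Sections~\ref{s:positive} and~\ref{s:short} prove
Theorems~\ref{th:positive} and~\ref{th:short}, and can be read independently of
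the construction. The results we quote are listed as Facts 1--5 in
Section~\ref{s:background}. A norm without a subscript is an $\ell^2$ norm.

\section{A Nonunimodular Transitive Graph}\label{s:graph}

\subsection{The Group}

Let $T$ be the $3$-regular tree with a distinguished end. Each vertex $z$ has a
parent $\pi z$, a sibling $\bar z$, and a \textbf{height} in $\Z$ which $\pi$
increases by one. Let $Y$ be the Cartesian product graph $T\times\Z^2$. Parent,
sibling and height are defined on $Y$ through the first coordinate, the second
being left unchanged. Let $P$ be the product of the group of automorphisms of
$T$ fixing the end with the translation group $\Z^2$. It is transitive on $Y$
and commutes with $z\mapsto\pi z$ and $z\mapsto\bar z$. Nonunimodularity enters
through the fact that the equivariant map $\pi$ is two-to-one.

Given odd integers $n_j\ge1$ for $j\ge0$, put
\[
\Lambda=\bigl\langle\, t_j(z),\ j\ge0,\ z\in Y \bigm|
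t_j(z)^{n_j}=1,\ \ t_j(\bar z)=t_j(z)^{-1}\bigr\rangle .
\]
This is a free product of finite cyclic groups, one for each $j$ and each pair
of siblings, and $P$ acts on it by automorphisms. A \textbf{family} is a
$P$-equivariant map from $Y$ to a group on which $P$ acts. Thus $t_j$ is a
family. Families can be multiplied and inverted pointwise, and composed with
$\pi$.

Given families $u_j:Y\to\Lambda$ for $j\ge0$, let $\Gamma$ be obtained from
$\Lambda$ by adding generators $a_j(z),b_j(z)$ and the relations
\begin{equation}\label{eq:rel}
a_j(z)=t_j(z)\,a_{j+1}(\pi z),\qquad b_j(z)=u_j(z)\,b_{j+1}(\pi z).
\end{equation}
The arrows $(j,z)\to(j+1,\pi z)$ form a forest. Keeping one $a$ and one $b$ for
each of its components, we see that $\Gamma$ is the free product of $\Lambda$
and a free group. The action of $P$ extends to $\Gamma$, and $a_j,b_j$ are
families.

By \eqref{eq:rel}, $a_j(z)a_j(\bar z)^{-1}=t_j(z)^2$. Since $n_j$ is odd, every
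power of $t_j(z)$ equals $(t_j(z)^2)^l$ for some $|l|\le(n_j-1)/2$. Hence:
\begin{equation}\label{eq:words}
\begin{array}{c}
\text{each power of $t_j(z)$, and also $a_{j+1}(\pi z)$, is a word}\\
\text{of length at most $n_j$ in $a_j(z)^{\pm1}$ and $a_j(\bar z)^{\pm1}$.}
\end{array}
\end{equation}
By induction, the elements $a_0(y)$ generate a subgroup containing $\Lambda$ and
all the $a_j(z)$. So $\Gamma$ is generated by the elements $a_0(y)^{\pm1}$ and
$b_0(y)^{\pm1}$. We call them the \textbf{letters}, and we call $y$ their
\textbf{label}.

Say that $y,z\in Y$ are \textbf{$\ell$-close} if they lie in the same copy of
$T$, at distance at most $\ell$. At most $4^\ell$ points are $\ell$-close to a
given one. A family $g$ has \textbf{complexity at most $\ell$} if each $g(z)$ is
a product of at most $\ell$ letters whose labels are $\ell$-close to $z$. By
\eqref{eq:words}, the complexities of $t_j$ and $a_{j+1}$ are bounded in terms
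of $n_0,\dots,n_j$. By \eqref{eq:rel}, that of $b_{j+1}$ is bounded in terms of
those of $u_0,\dots,u_j$.

\subsection{The Graph}

The vertex set of $\GG$ is $\Gamma\times Y$. Each \textbf{sheet}
$\{\gamma\}\times Y$ carries the edges of $Y$. In addition, each pair
$(\gamma,y)$ indexes
\begin{itemize}
\item an \textbf{$a$-edge}, from $(\gamma,y)$ to $(\gamma a_0(y),y)$, and
\item a \textbf{$b$-edge}, from $(\gamma,y)$ to $(\gamma b_0(y),y)$.
\end{itemize}
This graph is connected and $11$-regular, and $\Gamma\rtimes P$ acts
transitively on it.

\subsection{The Choice of Parameters}

Fix integers $0\le\sigma(m)<m$, for $m\ge1$, taking every nonnegative value
infinitely often. Start with $n_0=3$, $I_1=1$, $J_1=0$ and $B_1=4$. The other
data are chosen in rounds $m=1,2,\dots$ At the start of round $m$ we know an
integer $B_m$, the $n_j$ for $j<I_m$, and the $u_j$ for $j<J_m$. We shall have
$I_m\ge m$.

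In round $m$ we choose, in this order, an odd integer $N\ge m+2$ and integers
$R\ge3$, $i\ge I_m$ and $J_{m+1}>J_m$. The dependence on $m$ is mostly left out
of the notation. Put
\[
k=\lceil 2\log_2N\rceil,\quad A=2^kNB_m,\quad L=4^i,\quad
I_{m+1}=i+R+1,\quad B_{m+1}=8LA,
\]
and
\[
n_j=1\ \ (I_m\le j<i),\qquad n_i=N,\qquad n_{i+1}=\dots=n_{i+R}=2L+1 .
\]
Define the families
\begin{equation}\label{eq:families}
w=\prod_{l=1}^{L}\bigl(t_{i+1}^{\,l}\,t_{i+2}^{\,l}\cdots t_{i+R}^{\,l}\bigr),
\qquad r=w\,t_i\,w^{-1},\qquad s=t_{\sigma(m)}\circ\pi^k,\qquad u=s^{-1}r .
\end{equation}
Each $r(z)$ has order $N$. Set $u_{J_m}=u$, and $u_j=1$ for $J_m<j<J_{m+1}$.
With $d=i-I_m$ and $d'=J_{m+1}-J_m$, the relations \eqref{eq:rel} give
\begin{equation}\label{eq:copies}
a_i\circ\pi^{d}=a_{I_m},\qquad b_{J_{m+1}}\circ\pi^{d'}=u^{-1}b_{J_m}.
\end{equation}
Let $\ell$ and $\ell'$ bound the complexities of the two right-hand sides. The
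bound $\ell$ is available before round $m$ starts, and $\ell'$ is available
before $J_{m+1}$ is chosen. Write
\[
\Phi_m(\ell,d)=(1-2^{-m\ell})^{2^{d-\ell}} .
\]
We take $N$, $R$, $i$, $J_{m+1}$ so large that, respectively:
\begin{enumerate}
\item[(C1)] $2^kB_m\bigl(1-2^{-m2^{J_m}}\bigr)^N\le2^{-m}$;
\item[(C2)] $6\cdot2^{J_m/2}A/\sqrt R\le2^{-m}$;
\item[(C3)] $d\ge\ell$, \ $R\,2^{(i+R)/2}A/\sqrt L\le2^{-m}$, \ and \
$(2RL+1)N(2L+1)^R\,\Phi_m(\ell,d)\le2^{-m}$;
\item[(C4)] $d'\ge\ell'$, \ $2^{k-d'}\ell'^{\,2}4^{\ell'}\le1$, \ and \
$\Phi_m(\ell',d')\le2^{-m}$.
\end{enumerate}
Condition (C1) can be met because $2^k\le2N^2$. Condition (C3) can be met
because $\sqrt L=2^i$ and because $\Phi_m(\ell,d)$ decays doubly exponentially
in $i$, while the factor in front of it grows exponentially. The other two are
clear. This completes the definition of $\GG$.

\section{Harmonic Dirichlet Functions on the Graph}\label{s:ohd}

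For $\phi:\Gamma\to\R$ and $g\in\Gamma$, put
$\nabla_g\phi(\gamma)=\phi(\gamma g)-\phi(\gamma)$. The quantity
$\|\nabla_g\phi\|$ is subadditive in $g$ and is unchanged when $g$ is inverted.
When $g$ is a family, $\nabla_g\phi$ denotes the function
$(\gamma,z)\mapsto\nabla_{g(z)}\phi(\gamma)$ on $\Gamma\times Y$. We regard
$\phi$ as a function on $\GG$ that is constant on each sheet, so that
$\En(\phi)=\|\nabla_{a_0}\phi\|^2+\|\nabla_{b_0}\phi\|^2$.

\begin{proposition}\label{p:constant}
If $\phi:\Gamma\to\R$ has finite energy, then it is constant.
\end{proposition}

\begin{proof}
Write $\En=\En(\phi)$. If a family $g$ has complexity at most $\ell$, then
$\|\nabla_{g(z)}\phi\|^2$ is at most $\ell^2$ times the energy carried by the
labels $\ell$-close to $z$. Summing over $z$ gives
$\|\nabla_g\phi\|^2\le\ell^24^\ell\En$. Moreover
$\|\nabla_{g\circ\pi}\phi\|^2=2\|\nabla_g\phi\|^2$. So \eqref{eq:copies} and
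(C4) yield $2^k\|\nabla_{b_{J_{m+1}}}\phi\|^2\le\En$. In particular
$\|\nabla_{b_{J_m}}\phi\|^2\le\En$ for all $m$. Since
$u(z)=b_{J_m}(z)\,b_{J_{m+1}}(\pi^{d'}z)^{-1}$, we get, in each round and for
each $x\in Y$,
\begin{equation}\label{eq:ubound}
\sum_{z\in\pi^{-k}x}\|\nabla_{u(z)}\phi\|^2\le4\En .
\end{equation}

Fix $j$, $x$ and $\gamma$, and let $\tau=t_j(x)$. Note that
$\|\nabla_\tau\phi\|<\infty$. Consider a round with $\sigma(m)=j$. For each
$z\in\pi^{-k}x$, the element $r(z)=\tau\,u(z)$ has order $N$, so
\[
-\nabla_\tau\phi(\gamma)=\sum_{l=1}^{N-1}\nabla_\tau\phi\bigl(\gamma r(z)^l\bigr)
+\sum_{l=0}^{N-1}\nabla_{u(z)}\phi\bigl(\gamma r(z)^l\tau\bigr).
\]
The elements $r(z)^l=w(z)t_i(z)^lw(z)^{-1}$, for $z\in\pi^{-k}x$ and $1\le l<N$,
have distinct normal forms in $\Lambda$: the first syllable $t_{i+1}(z)$
determines $z$, and the middle one then determines $l$. Apply the
Cauchy--Schwarz inequality, sum over $z$ and use \eqref{eq:ubound}:
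\[
2^k\,\nabla_\tau\phi(\gamma)^2\le2N\bigl(\|\nabla_\tau\phi\|^2+4\En\bigr).
\]
As $2^k\ge N^2$ and $N$ is unbounded along these rounds,
$\nabla_\tau\phi(\gamma)=0$.

Thus $\phi$ is right invariant under $\Lambda$. By \eqref{eq:rel},
$\|\nabla_{a_0(y)}\phi\|=\|\nabla_{a_j(\pi^jy)}\phi\|$ for every $j$. This value
is therefore shared by infinitely many labels, and it vanishes because
$\En<\infty$. The same holds for $b_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}(a)]
Let $F$ be a harmonic Dirichlet function on $\GG$. Fix $\gamma$, and let $F_v$
be the restriction of $F$ to the tree $\{\gamma\}\times T\times\{v\}$, for
$v\in\Z^2$. Then $F_0-F_v\in\ell^2(T)$, and $\dd(F_0-F_v)\to\dd F_0$ in $\ell^2$
as $v\to\infty$. The tree is nonamenable, so $\dd\,\ell^2(T)$ is closed (Fact
3). Hence there is a constant $\phi(\gamma)$ such that $F_0-\phi(\gamma)$, and
then every $F_v-\phi(\gamma)$, is in $\ell^2(T)$.

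Applying the Poincar\'e inequality of Fact 3 on each of these trees gives
$F-\phi\in\ell^2(\GG)$. So $\phi$ has finite energy, and it is constant by
Proposition~\ref{p:constant}. Now $F-\phi$ is harmonic and square summable, so
it vanishes by the maximum principle.
\end{proof}

\section{Bernoulli Percolation on the Graph}\label{s:perco}

The translations by $\Z^2$ act on $\GG$, and all their orbits of edges are
infinite. They therefore act ergodically on Bernoulli percolation. They preserve
the sheet $\{1\}\times Y$.

\subsection{The Uniqueness Phase}

\begin{proof}[Proof of Theorem~\ref{th:counter}(b)]
Let $p>1/2$. Call $\{\gamma\}\times\{x\}\times\Z^2$, for $x\in T$, a
\textbf{plane}. The percolation restricted to a plane has a unique infinite
cluster, of density $\theta>0$ \cite{Gri99}. Call an edge between two planes
\textbf{good} if it is open and both its endpoints lie in these infinite planar
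clusters. This is an increasing event of probability $p\theta^2$. By ergodicity
and $\Gamma$-invariance, any two adjacent planes of a sheet are a.s.\ joined by
a good edge. So the infinite planar clusters of the sheet $\{\gamma\}\times Y$
all lie in one cluster $K_\gamma$.

Put $\eps(g)=\PP(K_1\ne K_g)$. Then $\eps(g^{-1})=\eps(g)$ and
$\eps(gh)\le\eps(g)+\eps(h)$. For a family $g$, the number $\eps(g(z))$ does not
depend on $z$, and we denote it by $\eps(g)$. We shall prove that $\eps$
vanishes. Consider only rounds with $2^{-m}\le p\theta^2$.

We claim that if $g\circ\pi^d$ has complexity at most $\ell\le d$, then
$\eps(g)\le\Phi_m(\ell,d)$. Given $x\in Y$, choose $2^{d-\ell}$ points
$z\in\pi^{-d}x$ with distinct images under $\pi^\ell$. They lie in one copy of
$T$, at mutual distances greater than $2\ell$. They give $2^{d-\ell}$ words of
length at most $\ell$ representing $g(x)$, with disjoint sets of labels. Each
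word describes a chain of $a$-edges and $b$-edges leading, sheet by sheet, from
$\{1\}\times Y$ to $\{g(x)\}\times Y$. By the Harris inequality, all the edges
of a chain are good with probability at least $2^{-m\ell}$, and then
$K_1=K_{g(x)}$. Different chains involve disjoint sets of planes, so these
events are independent. This proves the claim.

By \eqref{eq:words}, $\eps(a_{j+1})$ and all the $\eps(t_j^{\,l})$ are at most
$n_j\,\eps(a_j)$. Each of the $2RL+1$ syllables of $r$ therefore has
$\eps\le N(2L+1)^R\eps(a_i)$. The claim, with \eqref{eq:copies}, (C3) and (C4),
now gives
\[
\eps(a_i)\le2^{-m},\qquad \eps(r)\le2^{-m},\qquad \eps(b_{J_{m+1}})\le2^{-m}.
\]
Since $s=ru^{-1}$, it follows that
\[
\eps(t_{\sigma(m)})=\eps(s)\le\eps(r)+\eps(b_{J_m})+\eps(b_{J_{m+1}})
\longrightarrow0\qquad(m\to\infty).
\]
Every $j$ equals $\sigma(m)$ infinitely often, so $\eps$ vanishes on $\Lambda$.
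By \eqref{eq:rel}, $\eps(a_j)$ and $\eps(b_j)$ are then independent of $j$, so
they vanish too.

Hence all the $K_\gamma$ coincide a.s., and any two vertices are connected with
probability at least $\theta^2$. By Fact 4, the infinite cluster is unique.
\end{proof}

\subsection{Cocycles and Long Words}

A \textbf{cocycle} on a subgroup of $\Gamma$ is a map $c$ from that subgroup to
$\R^\Gamma$ such that
\[
c(gh)(\gamma)=c(g)(\gamma)+c(h)(\gamma g).
\]
Equivalently, $g\mapsto(c(g),g)$ is a homomorphism to $\R^\Gamma\rtimes\Gamma$.
A cocycle can thus be defined on generators by checking the relations. In
particular, a cocycle on $\Lambda$ can be prescribed independently on each free
factor. A cocycle on $\Gamma$ satisfies $c(g)=\nabla_g\phi$, where
$\phi(g)=c(g)(1)$. For a family $g$, we write $c(g)$ for the function
$(\gamma,z)\mapsto c(g(z))(\gamma)$ on $\Gamma\times Y$.

The word $w$ of \eqref{eq:families} is of small cancellation type. This lets us
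prescribe $c(w)$ approximately, using very small values on its syllables.

\begin{lemma}\label{l:long}
Fix a round. There is a linear map $f\mapsto c_f$, from finitely supported
functions on $\Gamma\times Y$ to cocycles on $\Lambda$, such that:
\begin{enumerate}
\item[(i)] $c_f(t_j)=0$ unless $i<j\le i+R$;
\item[(ii)] if $f$ is the indicator of a point $(\gamma,z)$, then each
$c_f(t_j)$ is bounded by $1$ and is supported on at most $8L$ points of
$\Gamma\times\{z,\bar z\}$;
\item[(iii)] $\|c_f(t_j)\|\le\|f\|_1/\sqrt L$ for all $j$;
\item[(iv)] $\|c_f(w)-f\|\le3\|f\|_1/\sqrt R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By linearity and left translation, it suffices to treat the indicator $f$ of a
point $(1,z)$. Let $C_\nu=\langle t_{i+\nu}(z)\rangle$ and
$\Lambda'=C_1*\dots*C_R$. Let $X$ be the Bass--Serre tree whose vertices are the
elements $\gamma\in\Lambda'$ and the cosets $\gamma C_\nu$, with an edge of
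\emph{type} $\nu$ between $\gamma$ and $\gamma C_\nu$. The geodesic $\Pi$ from
$1$ to $w(z)$ has two edges per syllable. It has $2RL$ edges in all, $2L$ of
each type.

Let $\psi:X\to[0,1]$ increase linearly from $0$ to $1$ along $\Pi$ and be
constant across every other edge. For $g\in\Lambda'$, let $c_f(g)(\gamma)$ be
$\psi(\gamma g)-\psi(\gamma)$ if $\gamma\in\Lambda'$, and $0$ otherwise. Let
$c_f$ vanish on the other free factors of $\Lambda$. Each of the functions
$c_f(t_{i+\nu}(z)^{\pm1})$ has at most $4L$ nonzero values, of modulus at most
$1/(RL)$. Since $R\ge3$, this gives (i), (ii) and (iii).

For (iv), let $\Pi'$ range over the geodesics from $\gamma$ to $\gamma w(z')$,
indexed by $(\gamma,z')\in\Lambda'\times\{z,\bar z\}$. Write $|\Pi\cap\Pi'|$ for
the number of common edges. Then
\[
|c_f(w)(\gamma,z')|=\frac{|\Pi\cap\Pi'|}{2RL},\qquad c_f(w)(1,z)=1,
\]
and $c_f(w)$ vanishes outside $\Lambda'\times\{z,\bar z\}$. The group $\Lambda'$
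acts simply transitively on the edges of each type. So each edge lies on $4L$ of
the paths $\Pi'$, and $\sum_{\Pi'}|\Pi\cap\Pi'|=8RL^2$.

Suppose that $|\Pi\cap\Pi'|\ge5$. Then the two paths share two consecutive whole
syllables. Along both paths the type increases by $1$ modulo $R\ge3$, so they
cross these syllables in the same direction. The syllables
$t_{i+\nu}(z)^{\pm l}$, for $1\le\nu\le R$ and $1\le l\le L$, are pairwise
distinct, and each occurs just once in the pair of words $w(z),w(\bar z)$. It
follows that $(\gamma,z')=(1,z)$. All other overlaps have at most $4$ edges,
whence
\[
\|c_f(w)-f\|^2\le\frac{4\cdot8RL^2}{(2RL)^2}=\frac8R .\qedhere
\]
\end{proof}

\subsection{A Function of Finite Energy on the Open Edges}

\begin{proposition}\label{p:function}
Let $p<1$. Almost surely there is a nonconstant $\phi:\Gamma\to\R$ whose energy
on the open edges of $\GG$ is finite.
\end{proposition}

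\begin{proof}
Consider the map of $\Gamma\times Y$ to itself given by
\[
q_j(\gamma,y)=\bigl(\gamma\,u_0(y)\,u_1(\pi y)\cdots u_{j-1}(\pi^{j-1}y),\
\pi^jy\bigr).
\]
It is exactly $2^j$-to-one. In round $m$, call a point of $\Gamma\times Y$
\textbf{blocked} if all the $b$-edges indexed by its preimages under $q_{J_m}$
are closed. Distinct points are blocked independently, each with probability
$(1-p)^{2^{J_m}}$. We shall build a cocycle for which $c(u)$ is almost entirely
carried by blocked points.

\medskip\noindent\emph{Step 1: a cocycle on $\Lambda$.}
Fix $z_0\in Y$ of height $0$. Start with $c(g)=\nabla_g\mathbf 1_{\{1\}}$ on the
factor $\langle t_0(z_0)\rangle$, and $c=0$ on the other factors. In each round
we add a cocycle $c_f$ from Lemma~\ref{l:long}. We maintain the following
property at the start of round $m$.
\begin{quote}
$(*)$ For $j\ge I_m$, $c(t_j)=0$. For $j<I_m$, $\|c(t_j)\|_1\le B_m$, and
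$c(t_j)$ is supported in a \emph{deterministic} set of at most $B_m$ points
$(\gamma,z)$, all with $z$ of height $\le0$.
\end{quote}
This holds for $m=1$. Given $(*)$, the function $c(s)$ has $\ell^1$ norm at most
$2^kB_m$. It is supported in a deterministic set $S$ of at most $2^kB_m$ points,
of height $\le0$.

The sets $\gamma\langle r(z)\rangle\times\{z\}$ partition $\Gamma\times Y$ into
\textbf{polygons} of $N$ points each. In each polygon that meets $S$,
\textbf{mark} one point $(\gamma_0,z)$. Choose it so that $(\gamma_0s(z),z)$ is
blocked if this is possible, and arbitrarily otherwise. On this polygon put
\[
f\bigl(\gamma_0r(z)^l,z\bigr)=-\sum_{1\le l'<l}c(s)\bigl(\gamma_0r(z)^{l'},z\bigr)
\qquad(1\le l\le N),
\]
and put $f=0$ on the polygons that miss $S$. Then
\begin{equation}\label{eq:primitive}
f(\gamma,z)-f(\gamma r(z),z)=c(s)(\gamma,z)
\qquad\text{at every unmarked point $(\gamma,z)$.}
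\end{equation}
Also $\|f\|_1\le N\|c(s)\|_1\le A$, and $f$ is supported in a deterministic set
of at most $A$ points, of height $\le0$. Add $c_f$ to $c$. By
Lemma~\ref{l:long}(i) and (ii), $(*)$ holds for the next round. Each $c(t_j)$ is
changed in at most one round, so the process defines a cocycle $c$ on $\Lambda$.

\medskip\noindent\emph{Step 2: the size of $c(u)$.}
Call round $m$ \textbf{successful} if $(\gamma_0s(z),z)$ is blocked for every
marked point $(\gamma_0,z)$. The polygons meeting $S$ are deterministic, and
there are at most $2^kB_m$ of them. So, once $2^{-m}\le1-p$, condition (C1)
bounds the probability of failure by $2^{-m}$. By the Borel--Cantelli lemma,
a.s.\ all but finitely many rounds are successful.

We have $rw=wt_i$ and $c(t_i)=0$, hence
$c(r)(\gamma,z)=c(w)(\gamma,z)-c(w)(\gamma r(z),z)$. Moreover $c(w)=c_f(w)$. Put
$\eta=c(w)-f$. From $r=su$ and \eqref{eq:primitive} we obtain, at each unmarked
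point,
\[
c(u)(\gamma s(z),z)=c(r)(\gamma,z)-c(s)(\gamma,z)
=\eta(\gamma,z)-\eta(\gamma r(z),z).
\]
By Lemma~\ref{l:long}(iv) and (C2), in a successful round
\begin{equation}\label{eq:unblocked}
2^{J_m/2}\,\bigl\|c(u)\,\mathbf 1_{\text{not blocked}}\bigr\|
\le2^{J_m/2}\cdot6A/\sqrt R\le2^{-m}.
\end{equation}
In any other round the left side is still finite, because $c(u)$ has finite
support.

\medskip\noindent\emph{Step 3: extension to $\Gamma$.}
If $z$ has positive height, then $c(t_j(z))=0$ for all $j$. By
\eqref{eq:families}, the same is true of $c(u_j(z))$. So the sequences in the
definitions
\begin{align*}
c(a_j(z))&=\lim_{l\to\infty}c\bigl(t_j(z)\,t_{j+1}(\pi z)\cdots t_{j+l}(\pi^lz)\bigr),\\
c(b_j(z))&=\lim_{l\to\infty}c\bigl(u_j(z)\,u_{j+1}(\pi z)\cdots u_{j+l}(\pi^lz)\bigr)
\end{align*}
are eventually constant. These values respect \eqref{eq:rel}, and so they extend
$c$ to $\Gamma$. Put $\phi(g)=c(g)(1)$. This function is nonconstant, since
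$c(t_0(z_0))\ne0$.

\medskip\noindent\emph{Step 4: the energy.}
The cocycle identity gives
\[
\nabla_{b_0}\phi=\sum_m c(u_{J_m})\circ q_{J_m}.
\]
The map $q_{J_m}$ is $2^{J_m}$-to-one, and it sends the index of an open
$b$-edge to a point that is not blocked. Hence the $\ell^2$ norm of
$\nabla_{b_0}\phi$ on the open $b$-edges is at most the sum over $m$ of the left
sides of \eqref{eq:unblocked}. This sum is a.s.\ finite. The analogous expansion
for $a_0$, together with Lemma~\ref{l:long}(iii) and (C3), gives
\[
\|\nabla_{a_0}\phi\|\le\sum_j2^{j/2}\|c(t_j)\|\le2+\sum_m2^{-m}<\infty .
\]
The edges within the sheets contribute nothing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}(c)]
Let $p<1$ be in the uniqueness phase, and let $C$ be the infinite cluster. The
graph $\GG$ is spanned by disjoint copies of $T$, so it is nonamenable, and $C$
is transient by Fact 4. Write $\Res_C(x)$ for the effective resistance from $x$
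to infinity in $C$. Choose $K$ such that the event
$\{x\in C,\ \Res_C(x)\le K\}$ has positive probability. By ergodicity and
$\Gamma$-invariance, a.s.\ every sheet contains infinitely many vertices $x$ for
which this event occurs.

Let $\phi$ be given by Proposition~\ref{p:function}, and let $h$ be the harmonic
part of its restriction to $C$ (Fact 1). By Lemma~\ref{l:limit}, $h$ tends to
$\phi(\gamma)$ along these vertices of the sheet $\{\gamma\}\times Y$. Since
$\phi$ is nonconstant, so is $h$.
\end{proof}

\section{Harmonic Dirichlet Functions and Transient Clusters}\label{s:positive}

From now on $\GG$ is again a general quasi-transitive graph.

\begin{proof}[Proof of Theorem~\ref{th:positive}]
(a) Let $f$ be a nonconstant harmonic Dirichlet function on $\GG$, and let
$\alpha<\beta$ be two of its values. By the maximum principle, the sets
$\{f\le\alpha\}$ and $\{f\ge\beta\}$ are infinite.

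For a vertex $x$, let $K(x)$ be the least integer $K\ge0$ such that every
transient cluster $C$ has a vertex $x'$ within distance $K$ of $x$ with
$\Res_C(x')\le K$. It is a.s.\ finite, since there are finitely many such
clusters. Its law depends only on the $H$-orbit of $x$. So, for any
deterministic sequence $(x_n)$, Fatou's lemma gives
\[
\PP\bigl(K(x_n)\le K\text{ for infinitely many }n\bigr)
\ge\min_x\PP(K(x)\le K)\longrightarrow1\qquad(K\to\infty).
\]
Take for $(x_n)$ an enumeration of $\{f\ge\beta\}$. Almost surely $K(x_n)$ is
bounded along a subsequence. Let $C$ be a transient cluster, let $x_n'\in C$ be
the corresponding vertices, and let $h$ be the harmonic part of $f|_C$. Since
$\dd f$ tends to $0$ at infinity, $f(x_n')-f(x_n)\to0$. By Lemma~\ref{l:limit},
$h(x_n')-f(x_n')\to0$. Thus $\sup h\ge\beta$. In the same way $\inf h\le\alpha$,
so $h$ is nonconstant.

(b) By Fact 3, $\GG$ is nonamenable, so the Bernoulli case is Fact 4. For the
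other case, suppose that a recurrent infinite cluster exists with positive
probability, and condition on this invariant event. Given a vertex $x$, choose
uniformly one of the recurrent infinite clusters, and then uniformly one of its
vertices nearest to $x$. From there run $n$ steps of the lazy simple random walk
on the cluster. Let $\nu_n^x$ be the law of the endpoint, averaged over the
percolation.

We have $\gamma_*\nu_n^x=\nu_n^{\gamma x}$ for $\gamma\in H$. By Fact 5 and
dominated convergence, $\|\nu_n^x-\nu_n^y\|_1\to0$ for all $x,y$. A weak$^*$
limit point of $(\nu_n^x)$ is therefore an $H$-invariant mean on the vertices.
It charges one of the finitely many orbits. Vertex stabilizers are compact, so
$H$ is amenable.
\end{proof}

\begin{example}\label{ex:recurrent}
Part (b) needs some hypothesis. Let $\GG$ have vertex set $T\times\{1,2,3,4\}$,
two distinct vertices being adjacent when their first coordinates are equal or
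adjacent. It is quasi-isometric to $T$, so it is not in $\OO$ (Fact 3).

Let each vertex of $T$ select one of its two children, uniformly and
independently. To $x\in T$ assign the descending ray that starts at its
unselected child and then follows selected children. These rays are pairwise
disjoint. Independently, take i.i.d.\ positive integers $(D_n)_{n\in\Z}$ with
$\EE\log D_0=\infty$. For each $x$ of height $n$, open
\begin{itemize}
\item the edges from $(x,2)$ to $(x',1)$, for both children $x'$ of $x$, and
\item the path from $(x,1)$ to $(x,2)$ that runs down the first $D_n$ vertices
of the ray of $x$ in layer $3$ and comes back in layer $4$.
\end{itemize}
After a uniform permutation of the layers, this percolation is invariant under a
transitive group. Its only infinite cluster is a tree. The part of that tree
lying below a vertex of height $n$ has resistance to infinity at least
$\sum_{l\ge0}2^{-l}D_{n-l}$, which is a.s.\ infinite. So the cluster is a ray
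with recurrent trees attached. It is recurrent, and belongs to $\OO$.
\end{example}

\section{Graphs with Short Cycles}\label{s:short}

We prove Theorem~\ref{th:short}. If $\GG$ is amenable, then it is unimodular
(Fact 3). If moreover $\GG$ has one end, the parity argument in
Lemma~\ref{l:extend} below gives a unique infinite cluster for $p$ near $1$, and
Gaboriau's theorem applies. If $\GG$ has two ends there is no infinite cluster
for $p<1$. This degenerate case is to be excluded from the statement: throughout,
Theorem~\ref{th:short} concerns graphs with $p_c<1$. So assume that $\GG$ is
nonamenable and in $\OO$, and that the cycles of length at most $\ell_0$, called
\textbf{short}, generate its cycle space.

By Fact 3, the Laplacian $\Delta=\dd^*\dd$ has a bounded inverse on $\ell^2$.
Its kernel is the Green function, which is nonnegative. If $F$ has finite
energy, then $F-\Delta^{-1}(\Delta F)$ is a harmonic Dirichlet function, so $F$
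is a constant plus an $\ell^2$ function. In particular, a set of vertices with
finite edge boundary is finite or cofinite.

\subsection{Extending Functions from the Cluster}

Declare two closed edges adjacent when their distance is at most $\ell_0$, and
call the resulting components \textbf{islands}. Let $\lambda_e$ be the size of
the island of $e$ if $e$ is closed, and let $\lambda_e=1$ if $e$ is open. By
counting connected sets, we can choose $p_0\in(p_c,1)$ such that for $p>p_0$
\begin{equation}\label{eq:tail}
\PP(\lambda_e>n)\le2^{-n}\qquad\text{for all $e$ and all $n\ge1$.}
\end{equation}

\begin{lemma}\label{l:extend}
For $p>p_0$ there is a.s.\ a unique infinite cluster $C$. Every function $f$ on
$C$ extends to a function $F$ on $\GG$ with the same range, such that
\[
\sum_e\frac{\dd F(e)^2}{\lambda_e^2}\le M\,\En_C(f),
\]
where $\En_C$ is the energy in $C$ and $M$ depends only on $\GG$.
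\end{lemma}

\begin{proof}
We use the parity argument of Babson--Benjamini and Tim\'ar \cite{BB99,Tim07}.
Let $C$ be an infinite cluster, and let $U$ be a component of the graph left
when the vertices of $C$ are removed. The edge boundary $\partial U$ consists of
closed edges. Let $Q$ be an island meeting it. A short cycle contains an even
number of edges of $\partial U$, all in one island. Hence every short cycle, and
then every cycle, meets $Q\cap\partial U$ evenly. But any two edges of
$\partial U$ lie on a cycle containing no other edge of $\partial U$. Therefore
$\partial U\subset Q$. So $\partial U$ is finite, $U$ is finite, and $C$ is the
only infinite cluster.

For an island $Q$, let $Q^+$ be the set of edges within distance $\ell_0$ of
$Q$. It is connected, and its only closed edges are those of $Q$. Let $x,y\in C$
be endpoints of edges of $Q$. Join them by a path $\alpha$ in $Q^+$ and by an
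open path $\beta$. Modulo $2$, write $\alpha+\beta=Z_1+Z_2$, where $Z_1$ is a
sum of short cycles that contain an edge of $Q$ and $Z_2$ is a sum of short
cycles that do not. Then $\alpha+Z_1=\beta+Z_2$ lies in $Q^+\setminus Q$ and has
boundary $x+y$. Thus $x$ and $y$ are joined by an open path in $Q^+$.

On each $U$, let $F$ equal the value of $f$ at the first vertex of $C$ adjacent
to $U$, in a fixed enumeration. For $e\in Q$, the number $\dd F(e)$ is zero or
equals $f(x)-f(y)$ with $x,y$ as above. So $\dd F(e)^2$ is at most $|Q^+|$ times
the energy of $f$ on $Q^+\cap C$. The ratio $|Q^+|/|Q|$ is bounded, and each
edge lies in a bounded number of the sets $Q^+$. Summing gives the inequality.
\end{proof}

\subsection{Harmonic Dirichlet Functions on the Cluster}

\begin{proof}[Proof of Theorem~\ref{th:short}]
By Fact 2, we can choose measurably a harmonic function $f$ on $C$, with
$|f|\le1$ and $\En_C(f)\le1$, that is nonconstant whenever $C\notin\OO$. Let $F$
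be its extension. For $1<q<2$, write $\|\cdot\|_{L^q}$ for the norm of
$L^q(\PP)$. H\"older's inequality gives
\[
\|\dd F(e)\|_{L^q}\le\|\lambda_e\|_{L^{2q/(2-q)}}\,\|\dd F(e)/\lambda_e\|_{L^2}.
\]
By \eqref{eq:tail} and Lemma~\ref{l:extend},
$\sum_e\|\dd F(e)\|_{L^q}^2<\infty$.

The kernel of $\Delta^{-1}$ is nonnegative and bounded on $\ell^2$. So the
series $g(x)=\sum_y\Delta^{-1}(x,y)\,\Delta F(y)$ converges absolutely in each
of these spaces $L^q$, and
\begin{equation}\label{eq:Lq}
\sum_x\|g(x)\|_{L^q}^2<\infty .
\end{equation}
For every bounded random variable $\zeta$, the function
$x\mapsto\EE[\zeta\,(F-g)(x)]$ is a harmonic Dirichlet function on $\GG$, hence
constant. Thus $F-g$ is a random constant. It is the limit of $F(x)$ in $L^q$ as
$x\to\infty$, so $|g|\le2$.

Let $|x|$ be the distance from $x$ to a base vertex, and let $\eta>0$. We have
$\EE\,g(x)^2\le2\|g(x)\|_{L^q}^q$, and therefore
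\[
\EE\sum_xe^{-2\eta|x|}g(x)^2\le
2\Bigl(\sum_x\|g(x)\|_{L^q}^2\Bigr)^{q/2}
\Bigl(\sum_xe^{-4\eta|x|/(2-q)}\Bigr)^{1-q/2}.
\]
By \eqref{eq:Lq}, this is finite for $q$ close to $2$. So, almost surely,
$e^{-\eta|x|}g\in\ell^2$ for every $\eta>0$. Also $\lambda_e=O(1+|e|)$ a.s., by
\eqref{eq:tail} and the Borel--Cantelli lemma. Lemma~\ref{l:extend} then shows
that $\sum_e\dd g(e)^2/(1+|e|)^2<\infty$. Fix a configuration with these
properties.

Put $\chi(x)=e^{-\eta|x|}/(K+|x|)$, where $0<\eta\le1/K$. For neighbors $x,y$ we
have $|\chi(x)-\chi(y)|=O(1/K)\,\chi(x)$. The Poincar\'e inequality, applied to
$\chi g\in\ell^2$, gives
\[
\|\chi g\|\le M'\Bigl(\sum_e\frac{\dd g(e)^2}{(1+|e|)^2}\Bigr)^{1/2}
+\frac{M'}{K}\,\|\chi g\|,
\]
with $M'$ depending only on $\GG$. Take $K$ large, absorb the last term, and let
$\eta\to0$. We obtain $\sum_xg(x)^2/(1+|x|)^2<\infty$.

Finally, let $\psi_n(x)=\min\{1,(2-|x|/n)_+\}$. As $g$ is harmonic on $C$,
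summation by parts gives
\[
\En_C(\psi_ng)=\sum_{xy\in C}g(x)g(y)\bigl(\psi_n(x)-\psi_n(y)\bigr)^2
=O\Bigl(n^{-2}\sum_{n\le|x|\le2n}g(x)^2\Bigr)\longrightarrow0 .
\]
So $g$, and with it $f$, is constant on $C$. Hence $C\in\OO$ almost surely.
\end{proof}

\section{Some Background about Networks and Percolation}\label{s:background}

\begin{description}
\item[Fact 1 (Royden decomposition {\cite[Ch.~2 and 9]{LP16}}).]
Recurrent graphs are in $\OO$. On a transient connected graph $C$, each function
$f$ of finite energy can be written $f=g+h$. Here $h$ is a harmonic Dirichlet
function, the \textbf{harmonic part} of $f$, and $g$ is the limit, pointwise and
in energy, of finitely supported functions. Every such limit satisfies
$g(x)^2\le\Res_C(x)\,\En_C(g)$.

\item[Fact 2 (Free and wired currents {\cite[Ch.~9]{LP16}}).]
If $C\notin\OO$, then for some edge the free and the wired unit currents between
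its endpoints differ. The difference of their potentials is a bounded
nonconstant harmonic Dirichlet function.

\item[Fact 3 (Amenability).]
A nonamenable graph of bounded degree satisfies the \textbf{Poincar\'e
inequality} $\|g\|\le\mathrm{const}\,\|\dd g\|$ for $g\in\ell^2$
\cite[Ch.~6]{LP16}. Among graphs of bounded degree, membership in $\OO$ is a
quasi-isometry invariant \cite{Soa93}. Amenable transitive graphs, and hence
amenable quasi-transitive graphs, are in $\OO$ \cite{MS95}. If $H$ is a closed
quasi-transitive group of automorphisms of $\GG$, then $\GG$ is amenable if and
only if $H$ is amenable and unimodular \cite{SW90,Sal92}.

\item[Fact 4 (Tang {\cite[Th.~1.3 and 1.5]{Tan19}}).]
Consider Bernoulli percolation on a quasi-transitive graph. If there is a.s.\
more than one infinite cluster, then $\inf_{x,y}\PP(x\leftrightarrow y)=0$. If
the graph is nonamenable, then a.s.\ every infinite cluster is transient.

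\item[Fact 5 (Orey \cite{Ore62}).]
For an irreducible, aperiodic, recurrent Markov chain on a countable set, the
total variation distance between the laws at time $n$ from two starting points
tends to $0$.
\end{description}

\begin{lemma}\label{l:limit}
Let $f$ have finite energy on a transient connected graph $C$, and let $h$ be
its harmonic part. If $x_n\to\infty$ in $C$ and $\Res_C(x_n)\le K$ for all $n$,
then $f(x_n)-h(x_n)\to0$.
\end{lemma}

\begin{proof}
Let $g=f-h$ and let $g'$ be finitely supported. For large $n$, Fact 1 gives
$g(x_n)^2=(g-g')(x_n)^2\le K\,\En_C(g-g')$. The right side can be made
arbitrarily small.
\end{proof}

\begin{thebibliography}{BLS99}

\bibitem[BB99]{BB99} E.~Babson and I.~Benjamini. Cut sets and normed cohomology
with applications to percolation. \emph{Proc. Amer. Math. Soc.} 127 (1999),
589--597.

\bibitem[BLS99]{BLS99} I.~Benjamini, R.~Lyons and O.~Schramm. Percolation
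perturbations in potential theory and random walks. In \emph{Random Walks and
Discrete Potential Theory}, Cambridge Univ. Press, 1999, 56--84.

\bibitem[Dun93]{Dun93} M.~J. Dunwoody. An inaccessible group. In \emph{Geometric
Group Theory, Vol.~1}, Cambridge Univ. Press, 1993.

\bibitem[Dun11]{Dun11} M.~J. Dunwoody. An inaccessible graph. In \emph{Random
Walks, Boundaries and Spectra}, Birkh\"auser, 2011. arXiv:1006.3852.

\bibitem[Gab05]{Gab05} D.~Gaboriau. Invariant percolation and harmonic Dirichlet
functions. \emph{Geom. Funct. Anal.} 15 (2005), 1004--1051.

\bibitem[Gri99]{Gri99} G.~Grimmett. \emph{Percolation}, second edition.
Springer, 1999.

\bibitem[H\"ag13]{Hag13} O.~H\"aggstr\"om. Two badly behaved percolation
processes on a nonunimodular graph. \emph{J. Theoret. Probab.} 26 (2013).

\bibitem[Hut20]{Hut20} T.~Hutchcroft. Nonuniqueness and mean-field criticality
for percolation on nonunimodular transitive graphs. \emph{J. Amer. Math. Soc.}
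33 (2020).

\bibitem[LP16]{LP16} R.~Lyons and Y.~Peres. \emph{Probability on Trees and
Networks}. Cambridge Univ. Press, 2016.

\bibitem[MS95]{MS95} G.~Medolla and P.~M. Soardi. Extension of Foster's
averaging formula to infinite networks with moderate growth. \emph{Math. Z.} 219
(1995).

\bibitem[OAI26]{OAI26} OpenAI. Nonuniqueness of percolation on nonamenable
quasi-transitive graphs. Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Ore62]{Ore62} S.~Orey. An ergodic theorem for Markov chains.
\emph{Z. Wahrsch. Verw. Gebiete} 1 (1962).

\bibitem[Sal92]{Sal92} M.~Salvatori. On the norms of group-invariant transition
operators on graphs. \emph{J. Theoret. Probab.} 5 (1992).

\bibitem[Sch99]{Sch99} R.~H. Schonmann. Stability of infinite clusters in
supercritical percolation. \emph{Probab. Theory Related Fields} 113 (1999).

\bibitem[Soa93]{Soa93} P.~M. Soardi. Rough isometries and Dirichlet finite
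harmonic functions on graphs. \emph{Proc. Amer. Math. Soc.} 119 (1993).

\bibitem[SW90]{SW90} P.~M. Soardi and W.~Woess. Amenability, unimodularity, and
the spectral radius of random walks on infinite graphs. \emph{Math. Z.} 205
(1990).

\bibitem[Tan19]{Tan19} P.~Tang. Heavy Bernoulli-percolation clusters are
indistinguishable. \emph{Ann. Probab.} 47 (2019), 4077--4115.

\bibitem[Tim07]{Tim07} \'A.~Tim\'ar. Cutsets in infinite graphs. \emph{Combin.
Probab. Comput.} 16 (2007).

\end{thebibliography}

\end{document}
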